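\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Op}{\widetilde{\mathcal O}_+}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[A nonlinear Zerner theorem]{Noncharacteristic singularities of solutions\\ to semilinear partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a nonlinear version of Zerner's continuation theorem. Consider a semilinear equation of any order with a polynomial nonlinearity, and a solution which is holomorphic on one side of a noncharacteristic real hypersurface, or merely in a sector. No growth condition is imposed. Under a generic algebraic condition, either the solution extends holomorphically, or its singularities form a smooth complex hypersurface, along which it is one of the algebraic or logarithmic solutions found by Kobayashi and by Tahara and Yamane. A similar alternative holds for wave equations with power nonlinearities, the Liouville equation and the generalized KdV equations. The proof combines a scaling argument with a hodograph reduction to a Fuchsian system.
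\end{abstract}

\maketitle

\part*{Introduction}

In this paper, we determine the singularities that a holomorphic solution of a semilinear equation can have at a noncharacteristic point. In the linear case there are none: by Zerner's theorem \cite{Zerner}, a solution given on one side of a noncharacteristic real hypersurface continues across it. A nonlinear term changes this. For instance, the wave equation
\[
 \partial_s^2u-\Delta_yu=(\partial_su)^2\qquad (s\in\C,\ y\in\C^n)
\]
has, for all holomorphic $\psi$ and $b$ with $\nabla\psi\cdot\nabla\psi\ne1$, a solution
\[
 u=-(1-\nabla\psi\cdot\nabla\psi)\log\bigl(s-\psi(y)\bigr)+b(y)+\cdots
\]
(see \cite{TY}). We shall prove that there is nothing else. If a solution is holomorphic on one side of a real $C^1$ hypersurface whose complex conormal at a point is noncharacteristic and has a nonzero $ds$-component, then near that point it is holomorphic or belongs to this family.

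Noncharacteristic singularities have been studied from two directions. The first is the construction of singular solutions. It began with the expansions of Weiss, Tabor and Carnevale \cite{WTC}, whose convergence was proved in \cite{JP}, \cite{KL} and \cite{KS}. Kobayashi \cite{Kobayashi} attached a characteristic exponent $\sigma_c$ to a general polynomial equation of order $m$ and constructed solutions of order $t^{\sigma_c}$ along a hypersurface $t=0$. Tahara and Yamane \cite{TY} treated the resonant values $\sigma_c=l\in\{0,\dots,m-2\}$, where the leading term is $a(x)t^l\log t$. All these works prescribe the singular hypersurface and the leading term.

The second direction is the removal of singularities. Tsuno \cite{Tsuno} extended Zerner's theorem to nonlinear equations under boundedness assumptions. Kobayashi \cite{Kobayashi} and Lope and Tahara \cite{LT} proved that a solution in a sector extends if it satisfies a growth condition expressed through $\sigma_c$. In the theory of nonlinear Fuchsian equations \cite{GT}, \cite{TYz}, singular solutions are classified within a class which is again defined by a growth condition.

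These results leave open whether a solution can grow faster, or be singular on a wilder set, than the constructed ones. For first order ordinary differential equations the answer is Painlev\'e's theorem that movable singularities are algebraic \cite{Painleve}. For soliton equations such as KdV, Domrin \cite{Domrin} proved meromorphic continuation by inverse scattering. For real wave equations, Kichenassamy \cite{Kich} and Kadar and Li \cite{KaLi} proved that solutions \emph{close to} a known singular solution have a singularity of the same kind. We know of no earlier classification, free of growth and smallness assumptions, for a general class of nonintegrable equations of order at least two.

We give such a classification. Theorem~\ref{thm:generic} covers semilinear equations of any order, any degree and any number of variables under one explicit condition of nonvanishing. It is deduced from Theorem~\ref{thm:main}, which reduces the question to properties of an ordinary differential equation. Neither the growth of the solution nor the shape of its singular set is assumed: both are conclusions. Theorem~\ref{thm:ramified} treats a larger class of equations when the singular hypersurface is given.

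The proof has two steps. First we show that every solution obeys the bound suggested by the characteristic exponent, and that its scaling limits solve the ordinary differential equation. Here we adapt the rescaling method of Zalcman \cite{Zalcman} and Gidas and Spruck \cite{GS}; the tangential variables disappear by Liouville's theorem. Then we take a power of a derivative of the solution as a new independent variable, so that the unknown singular hypersurface becomes a fixed one. This device is classical for ordinary differential equations, and a time variable adapted to the solution also appears in \cite{KaLi}. It leads to a Fuchsian system which has to be solved \emph{towards} its singularity.

The paper is arranged as follows. In Part~\ref{part:one} we state the theorems, carry out the two steps and discuss examples. In Part~\ref{part:two} we prove the results on Fuchsian systems used in Part~\ref{part:one}.

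\part{Noncharacteristic singularities}
\label{part:one}

\section{Main results}
\label{sec:main}

Let $z=(t,x)\in\C\times\C^n$ and $\N=\{0,1,\dots\}$. For $\beta=(j,\alpha)\in\N\times\N^n$ we write $\partial^\beta=\partial_t^j\partial_x^\alpha$, and $e_0,\dots,e_n$ are the unit multi-indices. We consider
\begin{equation}
\label{eq:main}
 P(z,\partial)u=g\bigl(z,(\partial^\beta u)_{|\beta|<m}\bigr),
\end{equation}
where
\[
 P(z,\xi)=\sum_{|\beta|=m}p_\beta(z)\xi^\beta,\qquad
 g(z,U)=\sum_{\mu\in\mathcal M}g_\mu(z)U^\mu,\qquad
 U^\mu=\prod_{|\beta|<m}U_\beta^{\mu_\beta}.
\]
The coefficients are holomorphic near the origin, $\mathcal M$ is finite, $g_\mu\not\equiv0$, and the degree $q=\max_{\mathcal M}|\mu|$ is at least $2$.

Fix a real number $\sigma<m-1$. Let $k$ be the least element of $\N$ greater than $\sigma$, and set
\[
 \kappa=k-\sigma,\qquad r=m-k,\qquad
 \wt(\mu)=\sum_{|\beta|\ge k}(|\beta|-\sigma)\mu_\beta .
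\]
Note that $\kappa>0$, that $\kappa\le1$ if $k\ge1$, and that $\kappa+r=m-\sigma$. Our first assumption is:
\begin{itemize}
\item[(A1)] $\wt(\mu)\le m-\sigma$ for all $\mu\in\mathcal M$. If $\mu$ belongs to the set $\mathcal M_0$ where equality holds, then $\mu_\beta=0$ for $|\beta|<k$.
\end{itemize}
Elements of $\mathcal M_0$ have $|\mu|\ge2$. When $\mathcal M_0\neq\emptyset$, $\sigma$ is Kobayashi's exponent, computed with the total order of each derivative. For a function $v$ of one variable, put
\[
 G(z,\xi;v)=\sum_{\mu\in\mathcal M_0}g_\mu(z)\prod_{|\beta|\ge k}\bigl(\xi^\beta v^{(|\beta|-k)}\bigr)^{\mu_\beta},
\]
and let $G_q$ be the part of this sum with $|\mu|=q$. The \emph{reduced equation} at $(z,\xi)$ is
\begin{equation}
\label{eq:reduced}
 P(z,\xi)\,v^{(r)}=G(z,\xi;v).
\end{equation}
It is invariant under $v(t)\mapsto\lambda^\kappa v(\lambda t+c)$. A number $a\ne0$ is a \emph{balance} if $at^{-\kappa}$ solves \eqref{eq:reduced}. The linearization at $at^{-\kappa}$ is an Euler equation. The $r$ numbers $\rho$, counted with multiplicity, for which it has the solution $t^{\rho-\kappa}$ are the \emph{exponents} of $a$. One of them is $-1$.

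Let $\mathcal R$ be the universal covering of $\C\setminus\{0\}$. For a positive continuous function $\varepsilon(y)$ on $\mathbb R$, we set
\[
 S_\theta=\{t\in\mathcal R;\ |\arg t|<\theta\},\qquad
 S(\varepsilon(y))=\{t\in\mathcal R;\ |t|<\varepsilon(\arg t)\},
\]
and $D_R=\{x;\ |x_i|<R\text{ for all }i\}$. Let $\mathcal B$ be the set of functions $v$ such that $t^\kappa v$ is holomorphic and bounded on some $S_\theta$. The remaining assumptions concern ordinary differential equations only.
\begin{itemize}
\item[(A2)] For all $(z,\xi)$ near $(0,dt)$, we have $P(z,\xi)\ne0$, and $G_q(z,\xi;v)=0$ has no solution in $\mathcal B\setminus\{0\}$.
\item[(A3)] At $(0,dt)$, every solution of \eqref{eq:reduced} in $\mathcal B\setminus\{0\}$ has the form $a(t+c)^{-\kappa}$ with $a$ a balance, and each balance has $r-1$ exponents with positive real part.
\end{itemize}
A change of coordinates alters $P$ and $G$ only through its action on covectors, since the extra terms have lower weight. Hence (A1)--(A3) are intrinsic. As $P$ and $G_q$ are homogeneous in $\xi$, (A2) is unchanged if $dt$ is multiplied by a nonzero constant.

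\begin{remark}
\label{rem:A2}
The condition on $G_q$ holds whenever $G_q$ is a nonzero monomial in $v,v',\dots$, or a derivative of one. Indeed, if $v\in\mathcal B$ and $G_q(v)=0$, that monomial is a polynomial in $t$ which tends to $0$ as $t\to+\infty$. So some derivative of $v$ vanishes identically, and then $v=0$.
\end{remark}

\begin{definition}
An open set $\Omega$ is a \emph{wedge} if it is given near the origin by $\re t>\phi(\im t,x)$, where $\phi$ is continuous, $\phi(0,0)=0$, and $\phi(y,x)\le L_0|y|+o(|x|)$ for some $L_0$.
\end{definition}

One side of a real $C^1$ hypersurface is a wedge in suitable linear coordinates, $dt$ being its complex conormal. The product of a sector $S_\theta$, however narrow, with a polydisc is also a wedge if $\theta\le\pi/2$.

\begin{definition}
As in \cite{TY}, $\Op$ is the set of functions $h$ which are holomorphic on some $S(\varepsilon(y))\times D_R$ and for which there is $\delta>0$ such that $h=O(|t|^\delta)$ as $t\to0$ in each $S_\theta$, locally uniformly in $x$. A solution has a \emph{Fuchsian singularity} along $\Gamma=\{t=\psi(x)\}$ if, with $T=t-\psi(x)$,
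\begin{equation}
\label{eq:form}
 u=\sum_{j<k}b_j(x)T^j+a(x)\Phi(T)+T^\sigma h(T,x),\qquad h\in\Op .
\end{equation}
Here $\psi$, $a$ and $b_j$ are holomorphic, $a(x)$ is a balance at $((\psi(x),x),dT)$, and
\[
 \Phi(T)=\frac{T^\sigma}{[\sigma;k]}\quad(\sigma\notin\N),\qquad
 \Phi(T)=\frac{T^l\log T}{l!}\quad(\sigma=l\in\N),
\]
where $[\rho;j]=\rho(\rho-1)\cdots(\rho-j+1)$. Thus $\Phi^{(k)}=T^{-\kappa}$.
\end{definition}

\begin{theorem}
\label{thm:main}
Assume (A1)--(A3), and let $u$ be any holomorphic solution of \eqref{eq:main} in a wedge $\Omega$. Then, near the origin, one of the following holds.
\begin{itemize}
\item[(i)] $u$ extends holomorphically to a neighborhood of the origin.
\item[(ii)] There is a smooth complex hypersurface $\Gamma=\{t=\psi(x)\}$ disjoint from $\Omega$, with $\psi(0)=0$ and $d\psi(0)=0$, such that $u$ is the branch $|\arg T|<\pi$ of a solution with a Fuchsian singularity along $\Gamma$.
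\end{itemize}
If $\Omega$ is the product of a sector and a polydisc, then $\psi\equiv0$ in case (ii).
\end{theorem}

For a generic equation the hypotheses become explicit. Set
\[
 Q(z,\xi)=\sum g_\mu(z)\prod_\beta(\xi^\beta)^{\mu_\beta},
\]
the sum being taken over the monomials of degree $q$ which contain only derivatives of order $m-1$.

\begin{theorem}
\label{thm:generic}
Suppose only that $P(0,dt)\,Q(0,dt)\ne0$. Then (A1)--(A3) hold with $\sigma=m-1-1/(q-1)$ and $k=m-1$. Hence the alternative of Theorem~\ref{thm:main} holds, and in case (ii)
\begin{equation}
\label{eq:a}
 a(x)^{q-1}=-\frac{P(z,dT)}{(q-1)\,Q(z,dT)}\bigg|_{z=(\psi(x),x)} .
\end{equation}
Conversely, for each $\psi$ with $\psi(0)=0$ and $d\psi(0)=0$, each root $a$ of \eqref{eq:a} and all $b_0,\dots,b_{m-2}$, there is exactly one germ of solution of the form \eqref{eq:form}. If $q=2$ and $m\ge2$, its singularity is logarithmic. In all other cases it is algebraic: $h$ is a holomorphic function of $(T^{1/(q-1)},x)$.
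\end{theorem}

The existence of these solutions is a consequence of \cite{TY}; see also \cite{Kobayashi}. The point of the theorem is that there are no others. If the singular hypersurface is given, (A3) is not needed.

\begin{theorem}
\label{thm:ramified}
Assume (A1) and (A2), and let $u$ be any holomorphic solution of \eqref{eq:main} on $S(\varepsilon(y))\times D_R$. Then either $u$ extends holomorphically to a neighborhood of the origin, or
\[
 t^\kappa\partial_t^ku\longrightarrow a(x)\qquad(t\to0\text{ in each }S_\theta)
\]
uniformly for $x$ near $0$, where $a(x)$ is holomorphic and is a balance at $((0,x),dt)$. In the second case, if no exponent of $a(0)$ has zero real part, then $u$ has a Fuchsian singularity along $t=0$.
\end{theorem}

\begin{remark}
Two consequences are immediate. Under (A1) and (A2), a single-valued solution on the complement of $t=0$ is meromorphic near the origin; there are no essential singularities. If $\partial\Omega$ is of class $C^1$ and satisfies (A1)--(A3) at each point, then every solution continues across a dense open subset of $\partial\Omega$, because $\Gamma$ has real codimension two; there are no natural boundaries.
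\end{remark}

The following examples show that the hypotheses cannot simply be dropped.

\begin{example}[$Q=0$]
The equation $u_{tt}=2u_tu_x$ has the solution $-x/t$, which is a pole and not a logarithm. The equation $u_{tt}=u_t^2+u^3$ has logarithmic solutions, but it also has solutions with double poles, given by $u_t^2=-u^3-\frac32u^2-\frac32u-\frac34$. In both cases $Q(0,dt)=0$.
\end{example}

\begin{example}[failure of (A3)]
The equation $u_{tt}+3uu_t+u^3=0$ satisfies (A1) and (A2) with $\sigma=-1$. Its balance $a=2$ has the exponents $-1,-2$. The solution $2t/(t^2-x^3)$ is holomorphic in the $C^1$ domain $\re t>|x|^{3/2}$, and its singular set is a cusp.
\end{example}

\begin{remark}
The existence theorem of \cite{TY} also allows entire nonlinearities, equations which are not semilinear, and leading coefficients which vanish on $t=0$. We do not classify the singularities in those cases.
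\end{remark}

\section{An a priori estimate}
\label{sec:apriori}

From now on we assume (A1) and (A2). For $L>0$, put
\[
 d_0(t)=\re t-L|\im t|,\qquad \Pi=\{t;\ d_0(t)>0\}.
\]

\begin{lemma}
\label{lem:limit}
Let $u$ be a solution. Let $\lambda\downarrow0$ along a sequence, $z_\lambda\to z_*$ and $K_\lambda\ge1$. Suppose that, uniformly for $\zeta=(t,x)$ in each compact subset of $\Pi\times\C^n$, $u$ is defined at $z_\lambda+\lambda\zeta$ for small $\lambda$ and satisfies there
\[
 |\partial^\beta u|\le (C+o(1))K_\lambda(\lambda d_0(t))^{-\kappa}\quad(|\beta|=k),\qquad
 \partial^\beta u=O(K_\lambda|\log\lambda|)\quad(|\beta|<k),
\]
where $C$ does not depend on the compact set. For $|\beta|\ge k$ put
\[
 V_\beta^\lambda(\zeta)=K_\lambda^{-1}\lambda^{|\beta|-\sigma}(\partial^\beta u)(z_\lambda+\lambda\zeta).
\]
Then there is $v\in\mathcal B$ such that, locally uniformly along a subsequence,
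\[
 V^\lambda_{(j,0)}\to v^{(j-k)}(t),\qquad V^\lambda_{(j,\alpha)}\to0\quad(\alpha\ne0).
\]
If $K_\lambda\to\infty$, then $G_q(z_*,dt;v)=0$. If $K_\lambda=1$, then $v$ solves \eqref{eq:reduced} at $(z_*,dt)$.
\end{lemma}

\begin{proof}
We have $\partial^\gamma V^\lambda_\beta=V^\lambda_{\beta+\gamma}$. By Montel's theorem we may assume that all $V^\lambda_\beta$ converge to functions $V_\beta$ on $\Pi\times\C^n$, with $|V_\beta|\le Cd_0(t)^{-\kappa}$ for $|\beta|=k$. By Liouville's theorem these functions do not depend on $x$. If $|\beta|=k$ and $\beta=\beta'+e_i$ with $i\ge1$, then $\partial_tV_\beta=\partial_{x_i}V_{\beta'+e_0}=0$. Since $V_\beta\to0$ as $t\to+\infty$, we get $V_\beta=0$. This proves the first assertion, with $v=V_{(k,0)}$.

Multiply \eqref{eq:main} by $K_\lambda^{-q}\lambda^{m-\sigma}$. The left hand side becomes $K_\lambda^{1-q}\sum p_\beta V^\lambda_\beta$. A term with $\mu\in\mathcal M_0$ becomes $K_\lambda^{|\mu|-q}g_\mu\prod(V_\beta^\lambda)^{\mu_\beta}$. Any other term is $O(\lambda^{m-\sigma-\wt(\mu)}|\log\lambda|^q)$ and tends to $0$. Passing to the limit gives the rest.
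\end{proof}

Let $B\subset\C^n$ be a closed ball centered at $0$. Let $\phi_1\ge0$ be a $C^1$ function on $B$ which is positive on $\partial B$, and let $t_1>\max\phi_1$. Set $d(z)=d_0(t)-\phi_1(x)$ and
\[
 \mathcal W=\{z;\ x\in B,\ \re t\le t_1,\ d(z)\ge0\},\qquad E=\{0\}\times\phi_1^{-1}(0).
\]
We take $B$ and $t_1$ so small that the coefficients are holomorphic near $\mathcal W$ and that the condition in (A2) holds at $(z,dt)$ for $z\in E$.

\begin{proposition}
\label{prop:apriori}
Let $u$ be a holomorphic solution in a neighborhood of $\mathcal W\setminus E$. Then there is a constant $C$ such that, on $\mathcal W\cap\{d>0\}$,
\[
 |\partial^\beta u|\le Cd^{-\kappa}\quad(|\beta|=k),\qquad
 |\partial^\beta u|\le C(1+|\log d|)\quad(|\beta|<k).
\]
\end{proposition}

\begin{proof}
For small $\epsilon>0$, let $K_\epsilon$ be the maximum of $(d-\epsilon)^\kappa\max_{|\beta|=k}|\partial^\beta u|$ on the compact set $\mathcal W\cap\{d\ge\epsilon\}$, and let it be attained at $z_\epsilon$. We integrate along horizontal lines in $t$, starting from the face $\re t=t_1$. Since $\kappa\le1$ when $k\ge1$, this gives
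\begin{equation}
\label{eq:low}
 |\partial^\beta u|\le C(1+K_\epsilon)\bigl(1+|\log(d-\epsilon)|\bigr)\qquad(|\beta|<k,\ d>\epsilon),
\end{equation}
with $C$ independent of $\epsilon$. It is therefore enough to show that $K_\epsilon$ stays bounded as $\epsilon\to0$.

Suppose that $K_\epsilon\to\infty$. As $u$ is holomorphic near $\mathcal W\setminus E$, a subsequence of $z_\epsilon$ tends to a point $z_*=(0,x_*)\in E$, and $\lambda=d(z_\epsilon)-\epsilon$ is positive and tends to $0$. The point $x_*$ is an interior minimum of $\phi_1$, so $\nabla\phi_1(x_*)=0$. With $z_\lambda=z_\epsilon-(\lambda,0)$ we obtain
\[
 d(z_\lambda+\lambda\zeta)-\epsilon\ge\lambda\bigl(d_0(t)-o(1)\bigr)
\]
uniformly for bounded $\zeta=(t,x)$. Thus Lemma~\ref{lem:limit} applies with $K_\lambda=K_\epsilon$. It yields $v\in\mathcal B$ with $G_q(z_*,dt;v)=0$, and $|v(1)|=1$ by the choice of $z_\epsilon$. This contradicts (A2).
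\end{proof}

Now let $u$ be a solution in a wedge $\Omega$. Take $L>\max(L_0,0)$, and take $\phi_1$ of class $C^1$ with $\phi_1(0)=0$ and, for $x\neq0$, positive and strictly larger than the term $o(|x|)$ in the definition of a wedge. Then $E=\{0\}$ and $\mathcal W\setminus E\subset\Omega$ if $B$ and $t_1$ are small. By Proposition~\ref{prop:apriori}, Lemma~\ref{lem:limit} applies with $z_\lambda=0$ and $K_\lambda=1$. We call the resulting solutions $v\in\mathcal B$ of \eqref{eq:reduced} the \emph{scaling limits} of $u$.

Next we write \eqref{eq:main} as a system for $U=(U_\beta)_{|\beta|<m}$, $U_\beta=\partial^\beta u$. For $|\beta|\le m-2$ we use $\partial_tU_\beta=U_{\beta+e_0}$. For $|\beta|=m-1$ and $\beta=(j,\alpha)$ with some $\alpha_i>0$, we use $\partial_tU_\beta=\partial_{x_i}U_{\beta+e_0-e_i}$. For $\beta=(m-1,0)$ we use \eqref{eq:main} divided by $P(z,dt)$. The result is
\begin{equation}
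\label{eq:system}
 \partial_tU=\sum_{i=1}^nA_i(z)\partial_{x_i}U+F(z,U),
\end{equation}
where the nonzero entries of $A_i$ lie in the block $|\beta|=|\beta'|=m-1$.

Let $w$ be the diagonal matrix with entries $w_\beta=|\beta|-\sigma$ for $|\beta|\ge k$ and $w_\beta=\omega$ for $|\beta|<k$. Here $\omega>0$ is so small that $\wt(\mu)+q\omega<m-\sigma$ for $\mu\notin\mathcal M_0$. Then $w$ commutes with the $A_i$. By (A1),
\begin{equation}
\label{eq:F}
 \tau^{w+1}F(z,\tau^{-w}Y)=F^0(z,Y)+\sum_\nu\tau^{\delta_\nu}F^\nu(z,Y),\qquad\delta_\nu>0,
\end{equation}
a finite sum of polynomials in $Y$. The only nonzero components of $F^0$ are
\[
 F^0_\beta=Y_{\beta+e_0}\quad(k\le|\beta|\le m-2),\qquad
 F^0_{(m-1,0)}=\frac1{P(z,dt)}\sum_{\mu\in\mathcal M_0}g_\mu(z)Y^\mu .
\]
Put $U^\lambda(\zeta)=\lambda^wU(\lambda\zeta)$. Along a sequence defining a scaling limit $v$, we have $U^\lambda_{(j,0)}\to v^{(j-k)}$ for $j\ge k$, and all other components tend to $0$.

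The next lemma is a variant of the continuation theorems of \cite{Tsuno} and \cite{Kobayashi}.

\begin{lemma}
\label{lem:removable}
If $u$ has a scaling limit $v$ such that $v,\dots,v^{(r-1)}$ are bounded on $(0,1]$, then $u$ extends holomorphically to a neighborhood of the origin.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $U^\lambda$ solves a system of the form \eqref{eq:system} whose coefficients are bounded uniformly in $\lambda$. There is $M$ such that, for each $t_0\in(0,1]$, we have $|U^\lambda(t_0,x)|\le M$ on $D_1$ for all small $\lambda$ in the sequence. By the Cauchy--Kowalevski theorem, the solution with these data is holomorphic on $\{|t-t_0|<\rho\}\times D_\rho$, where $\rho\in(0,1)$ does not depend on $t_0$ or $\lambda$. Take $t_0=\rho/4$. This domain then contains the box
\[
 \{|\re t|<\rho/2,\ |\im t|<\rho'\}\times D_{\rho'},\qquad\rho'=\rho/(10L+10).
\]
For small $\lambda$, the intersection of the box with $\lambda^{-1}\Omega$ is connected and contains $(t_0,0)$. So we have obtained an extension of $U^\lambda$ to the box.
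\end{proof}

\section{Solutions ramified around a given hypersurface}
\label{sec:ramified}

We prove Theorem~\ref{thm:ramified}. Fix a small $R_1>0$. For each $\varphi\in\mathbb R$ we apply Proposition~\ref{prop:apriori} in the coordinates $(e^{-\ii\varphi}t,x)$, with $L=1$, $\phi_1=\max(|x|-R_1,0)^2$ and a ball $B$ of radius slightly larger than $R_1$. Together with Cauchy's inequalities, this gives a polydisc $D$ such that
\begin{equation}
\label{eq:sectorial}
 \partial_t^j\partial_x^\alpha u=O(|t|^{\sigma-j})\quad(j\ge k),\qquad
 \partial_t^j\partial_x^\alpha u=O\bigl(\bigl|\log|t|\bigr|\bigr)\quad(j<k)
\end{equation}
as $t\to0$ in each $S_\theta$, uniformly on $D$. Thus a derivative of order at least $k$ with $\alpha\ne0$ is smaller, by a positive power of $|t|$, than its weight allows. Hence there is $\delta>0$, independent of $\theta$, such that
\begin{equation}
\label{eq:perturbed}
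 P((0,x),dt)\,\partial_t^r(\partial_t^ku)=G\bigl((0,x),dt;\partial_t^ku\bigr)+O(|t|^{\delta-\kappa-r}).
\end{equation}

Put $f=t^\kappa\partial_t^ku$ and fix $x\in D$. Every sequence $\lambda\downarrow0$ has a subsequence along which $f(\lambda t,x)$ converges locally uniformly on $\mathcal R$. Write the limit as $t^\kappa v(t)$. It is bounded on each $S_\theta$, and $v$ solves \eqref{eq:reduced} at $((0,x),dt)$ by \eqref{eq:perturbed}.

We claim that $t^\kappa v$ is bounded on $\mathcal R$. The functions $v_\varphi(t)=e^{\ii\kappa\varphi}v(e^{\ii\varphi}t)$ solve the same equation, and
\[
 N_\varphi=\sup_{\re t>0}(\re t)^\kappa|v_\varphi(t)|<\infty .
\]
Suppose that $N_\varphi\to\infty$ along a sequence. Replacing $v_\varphi$ by $\lambda^\kappa v_\varphi(\lambda t+\ii y)$ with suitable $\lambda>0$ and $y\in\mathbb R$, we may assume that $|v_\varphi(1)|\ge N_\varphi/2$. A subsequence of $v_\varphi/N_\varphi$ then converges to a nonzero solution of $G_q=0$ in $\mathcal B$, contrary to (A2). This proves the claim.

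By Liouville's theorem in the variable $\log t$, the function $t^\kappa v$ is a constant. It is $0$ or a balance, so it is a root of a polynomial whose linear coefficient $P((0,x),dt)[-\kappa;r]$ is not zero. The cluster set of $f(\lambda,x)$ as $\lambda\downarrow0$ is therefore finite. Being connected, it is a single point $a(x)$. By Vitali's theorem, $f(\lambda t,x)\to a(x)$ locally uniformly on $\mathcal R\times D$, and $a$ is holomorphic.

If $a(0)=0$, the restriction of $u$ to the wedge $S_{\pi/4}\times D$ has the scaling limit $0$, and $u$ extends by Lemma~\ref{lem:removable}. If $a(0)\ne0$, we are in the second case of the theorem.

Suppose finally that no exponent of $a(0)$ has zero real part. The vector $Z=((t\partial_t)^j(f-a))_{0\le j<r}$ tends to $0$ in each sector. By \eqref{eq:perturbed},
\[
 t\partial_tZ=\Lambda(x)Z+O(|Z|^2)+O(|t|^\delta),
\]
where the eigenvalues of $\Lambda(x)$ are the exponents of $a(x)$. We shrink $D$ so that $\Lambda(x)$ is close to $\Lambda(0)$, and apply Lemma~\ref{lem:decay} of Part~\ref{part:two} on the rays $t=t_0e^{-s}$ with $|t_0|$ small. This gives $f-a=O(|t|^{\delta'})$ in each sector, with $\delta'>0$ independent of the sector. In other words,
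\[
 \partial_t^k\bigl(u-a(x)\Phi(t)\bigr)\in t^{-\kappa}\Op .
\]
If $k\ge1$, then $\kappa\le1$, and the right hand side can be integrated $k$ times from $t=0$. The result belongs to $t^\sigma\Op$ and differs from $u-a\Phi$ by a polynomial in $t$ of degree less than $k$. We obtain \eqref{eq:form}, and Theorem~\ref{thm:ramified} is proved.

\section{Reduction to a Fuchsian system}
\label{sec:reduction}

In this section we prove Theorem~\ref{thm:main}. Let $v$ be a scaling limit of $u$; from now on $\lambda$ runs through a sequence defining it. By (A3) and Lemma~\ref{lem:removable}, we are in case (i) unless
\[
 v=at^{-\kappa}
\]
for a balance $a$. We assume this and prove (ii).

It is convenient to have $r\ge2$. If $r=1$, we use the $t$-derivative of \eqref{eq:main} to form the system \eqref{eq:system}. This equation of order $m+1$ satisfies (A1) with the same $\sigma$, and its reduced equation is the derivative of \eqref{eq:reduced}. So $a$ is still a balance, and it acquires the single new exponent $\kappa+1>0$. The convergence in Lemma~\ref{lem:limit} holds for derivatives of every order. Nothing else is used in the construction below, so we may assume that $r\ge2$.

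We abbreviate the indices $(k,0)$ and $(k+1,0)$ to $1$ and $2$. Then row $1$ of each $A_i$ vanishes, and $F_1=U_2$. We have
\begin{equation}
\label{eq:conv}
 U^\lambda\longrightarrow t^{-w}Y_*\quad\text{locally uniformly on }\Pi\times\C^n,
\end{equation}
where $(Y_*)_{(j,0)}=a[-\kappa;j-k]$ for $j\ge k$ and the other components of $Y_*$ vanish. Moreover $wY_*+F^0(0,Y_*)=0$.

\subsection*{The hodograph transformation}
We introduce the variable
\[
 \tau=(U_1/a)^{-1/\kappa},
\]
choosing the branch for which $\tau(\lambda\zeta)/\lambda\to t$ near $t=1$. Let $\epsilon>0$ be small; it will be fixed before $\lambda$. Put
\begin{equation}
\label{eq:variables}
 \tau=\lambda e^{-s},\qquad x=\lambda x'/\epsilon .
\end{equation}
By \eqref{eq:conv} there is $c_1>0$, independent of $\epsilon$, with the following property. For small $\lambda$, we can solve for $t=\chi(\tau,x)$ on $\{|s|<c_1\}\times\{x'\in D_2\}$. Set
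\[
 \eta=\nabla_x\chi,\qquad Y=\tau^wU(\chi,x).
\]
Then $Y_1\equiv a$, and on $s=0$ we have uniformly
\begin{equation}
\label{eq:data}
 \chi/\lambda\to1,\qquad\eta\to0,\qquad Y\to Y_*\qquad(\lambda\to0).
\end{equation}

Let $\mathcal A(z,\eta)=I+\sum\eta_iA_i(z)$, which is invertible for small $\eta$. The chain rule turns \eqref{eq:system} into
\begin{equation}
\label{eq:hodo}
 \tau\partial_\tau Y=wY+(\partial_\tau\chi)\,\mathcal A^{-1}\Bigl(F^0+\sum_\nu\tau^{\delta_\nu}F^\nu+\tau\sum_iA_i\partial_{x_i}Y\Bigr),
\end{equation}
where the coefficients are evaluated at $z=(\chi,x)$. Row $1$ reads $0=\kappa a+(\partial_\tau\chi)Y_2$. Therefore, with $\Theta(Y)=-\kappa Y_1/Y_2$,
\begin{equation}
\label{eq:slow}
 \tau\partial_\tau\chi=\tau\Theta(Y),\qquad\tau\partial_\tau\eta=\tau\nabla_x\bigl(\Theta(Y)\bigr).
\end{equation}
Note that $\Theta(Y_*)=1$. We replace $\partial_\tau\chi$ by $\Theta(Y)$ in \eqref{eq:hodo}. Then \eqref{eq:hodo} and \eqref{eq:slow} form a closed first order system for $(\chi,\eta,Y)$, in which every derivative in $x$ carries a factor $\tau$.

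\subsection*{The linear part}
The terms of \eqref{eq:hodo} without a power of $\tau$ are
\[
 \Psi(z,\eta,Y)=wY+\Theta(Y)\mathcal A(z,\eta)^{-1}F^0(z,Y).
\]
The map $\Psi$ takes its values in the hyperplane $\mathcal H=\{Y_1=0\}$, as do the other terms, and $\Psi(0,0,Y_*)=0$. Let $\Lambda_0$ be the restriction of $\partial_Y\Psi(0,0,Y_*)$ to $\mathcal H$.

\begin{lemma}
All eigenvalues of $\Lambda_0$ have positive real part.
\end{lemma}

\begin{proof}
Put $\mathcal K=w+\partial_YF^0(0,Y_*)$. The subspace spanned by the components $(j,0)$, $j\ge k$, is invariant under $\mathcal K$. On it, $\mathcal K$ is the matrix of the linearized reduced equation, so its eigenvalues there are the exponents of $a$. On the quotient, $\mathcal K$ is triangular with diagonal entries $w_\beta>0$. By (A3), $-1$ is a simple eigenvalue of $\mathcal K$ and all the others have positive real part.

Differentiating the solution $t^{-w}Y_*$ of $U'=F^0(0,U)$ shows that $wY_*$ is an eigenvector for $-1$. It is transverse to $\mathcal H$, since $(wY_*)_1=\kappa a\ne0$. Finally,
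\[
 \partial_Y\Psi(0,0,Y_*)=\mathcal K-(wY_*)\otimes d\Theta(Y_*).
\]
Thus $\Lambda_0$ is similar to the map induced by $\mathcal K$ modulo $wY_*$.
\end{proof}

By the implicit function theorem, $\Psi=0$ has a holomorphic solution $Y^e(z,\eta)\in Y_*+\mathcal H$ with $Y^e(0,0)=Y_*$. Set
\[
 X=(\chi,\eta),\qquad Z=Y-Y^e\in\mathcal H,\qquad W=(X,Z).
\]
Then $\Psi=\Lambda(z,\eta,Z)Z$, where $\Lambda$ is holomorphic and $\Lambda(0,0,0)=\Lambda_0$.

Let $\delta=\min(1,\min_\nu\delta_\nu)$, and take $\lambda$ so small that $\lambda^\delta\le\epsilon$ and $\lambda\le\epsilon^2$. In the variables \eqref{eq:variables} we have
\[
 \tau\partial_\tau=-\partial_s,\qquad\tau\partial_{x_i}=\epsilon e^{-s}\partial_{x_i'},\qquad x=O(\epsilon),
\]
and $\tau$, $\tau^{\delta_\nu}$ are $O(\epsilon|e^{-\delta s}|)$ for $\re s>-1$. Hence the system for $W$ has the form \eqref{eq:fuchs} of Part~\ref{part:two} and satisfies $\mathrm C_1)$ and $\mathrm C_2)$ there, with constants independent of $\epsilon$ and $\lambda$. By \eqref{eq:data}, for small $\lambda$ we have $|W|\le\epsilon$ and $|\chi-\lambda|\le\epsilon\lambda$ on $s=0$.

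Theorem~\ref{thm:cauchy} now gives a solution $W=O(\epsilon)$ with these data on
\[
 \Sigma\times\{x'\in D_{1/2}\},\qquad\Sigma=\{s;\ |\arg(s+1)|<\theta_0\}.
\]
The data determine its Taylor series at $s=0$, so it continues the function $W$ obtained from $u$.

\subsection*{Return to the original variables}
We have $\partial_\tau\chi=\Theta(Y)=1+O(\epsilon)$ on the whole domain. Define
\[
 \psi(x)=\chi(\tau,x)-\int_0^\tau\Theta(Y)\,d\tau',
\]
integrating along the ray $\arg\tau'=\arg\tau$, which stays in the domain. The right hand side is holomorphic and does not depend on $\tau$. Taking $\tau=\lambda$ gives $\psi=O(\epsilon\lambda)$. Moreover,
\[
 T:=\chi-\psi=\tau\bigl(1+O(\epsilon)\bigr)=\lambda e^{-s'},\qquad s'=s+O(\epsilon).
\]
The disc of radius $\frac12\sin\theta_0$ about any point of $\Sigma+\frac12$ lies in $\Sigma$. So, for small $\epsilon$, Rouch\'e's theorem shows that $s$ is a holomorphic function of $(s',x)$ for $s'\in\Sigma+\frac12$. The latter condition means that
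\[
 T\in S(\varepsilon(y)),\qquad\varepsilon(y)=\lambda\exp\bigl(\tfrac12-|y|\cot\theta_0\bigr).
\]
Let $\tilde u(T,x)$ be the component $\beta=0$ of $\tau^{-w}Y$. It is holomorphic on $S(\varepsilon(y))\times D_{\lambda/(2\epsilon)}$ and equals $u$ near $T=\lambda$. By analytic continuation it solves \eqref{eq:main}, and
\begin{equation}
\label{eq:blowup}
 \partial_T^k\tilde u=a\tau^{-\kappa}=aT^{-\kappa}\bigl(1+O(\epsilon)\bigr).
\end{equation}

\subsection*{End of the proof of Theorem~\ref{thm:main}}
We must compare $\tilde u$ with $u$ near the origin. Choose $c\in(0,1/8)$, depending only on $L$ and $\theta_0$, so small that $S(\varepsilon(y))$ contains the disc $|T-\lambda|<3c\lambda$ and the slit rectangle
\[
 \{-2c\lambda<\re T<5\lambda/4,\ |\im T|<2c\lambda\}\setminus(-\infty,0],\qquad|\arg T|<\pi,
\]
and that $\Omega$ contains $\{|t-\lambda|<2c\lambda\}\times D_{c\lambda}$ for small $\lambda$. Fix $\epsilon$ so small that $|\psi|<c\lambda$, and then fix $\lambda$. We have $u=\tilde u$ on the last set. Put
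\[
 \mathcal V=\{-c\lambda<\re t<\lambda,\ |\im t|<c\lambda\}\times D_{c\lambda}.
\]
If $(t,x)\in\Omega\cap\mathcal V$, the horizontal segment from $(\lambda+\ii\im t,x)$ to $(t,x)$ lies in $\Omega$. Along it, $u=\tilde u$ as long as $T$ has not reached the slit. The first contact with the slit would be at $T=0$. This is impossible by \eqref{eq:blowup}, since $u$ is holomorphic along the segment. Hence $\Gamma=\{t=\psi(x)\}$ does not meet $\Omega\cap\mathcal V$, and on this set $u$ is the branch $|\arg T|<\pi$ of $\tilde u$.

Since $v=at^{-\kappa}$, the function $\partial_t^ku(t,0)$ is unbounded as $t\downarrow0$. By \eqref{eq:blowup} this forces $\psi(0)=0$. As $\Gamma$ avoids $\Omega$, we have $\re\psi(x)\le L_0|\im\psi(x)|+o(|x|)$. If $d\psi(0)\ne0$, this fails for $x=\rho e$, where $d\psi(0)e=1$ and $\rho\downarrow0$. So $d\psi(0)=0$. If $\Omega$ is the product of a sector and a polydisc, $\psi$ omits the sector near $0$, and $\psi\equiv0$ by the open mapping theorem.

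Finally we apply Theorem~\ref{thm:ramified} to $\tilde u$ and the original equation, in the coordinates $(T,x)$. By \eqref{eq:blowup} we are in its second case. Since $dT=dt$ at the origin, (A3) shows that no exponent has zero real part. Thus $\tilde u$ has a Fuchsian singularity along $\Gamma$, and Theorem~\ref{thm:main} is proved.

\section{Generic equations}
\label{sec:generic}

We prove Theorem~\ref{thm:generic}. Here $k=m-1$, $\kappa=1/(q-1)$ and $r=1$. The weight of a monomial is $\kappa$ times the number of its factors of order $m-1$. It is at most $q\kappa=\kappa+1=m-\sigma$, with equality exactly for the monomials occurring in $Q$. This is (A1). We have $G=G_q=Qv^q$, which gives (A2). The nonzero solutions of $Pv'=Qv^q$ are $a(t+c)^{-\kappa}$ with $a^{q-1}=-\kappa P/Q$. This gives (A3) and \eqref{eq:a}.

For the converse we use the following result. Put $I_m=\{(j,\alpha);\ j+|\alpha|\le m,\ j<m\}$.

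\begin{theorem}[{\cite[Theorem 4.1]{TY}}]
\label{thm:TY}
Let $F(t,x,Z)$, $Z=(Z_{j,\alpha})_{I_m}$, be holomorphic on $S(\varepsilon(y))\times D_R\times\{|Z|<R'\}$. Suppose that there are $\delta>0$ and holomorphic functions $c_j(x)$ on $D_R$ such that, as $t\to0$ in each $S_\theta$, the functions
\[
 F(t,x,0),\qquad\frac{\partial F}{\partial Z_{j,0}}(t,x,0)-c_j(x),\qquad\frac{\partial F}{\partial Z_{j,\alpha}}(t,x,0)\quad(\alpha\ne0)
\]
are uniformly $O(|t|^\delta)$, and the second derivatives of $F$ in $Z$ are uniformly bounded. Then $(t\partial_t)^mh=F\bigl(t,x,((t\partial_t)^j\partial_x^\alpha h)_{I_m}\bigr)$ has a solution in $\Op$.
\end{theorem}

We may assume that $\psi=0$. Substitute \eqref{eq:form} into \eqref{eq:main} and put $H=[t\partial_t+\sigma;m-1]h$, so that $\partial_t^{m-1}u=t^{-\kappa}(a+H)$. The derivatives $\partial_t^j\partial_x^\alpha u$ with $j\le m-2$ are affine in the $(t\partial_t)^{j'}\partial_x^\alpha h$, with coefficients $O(|\log t|)$. Multiplying the equation by $t^{\kappa+1}/P(z,dt)$, we get
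\[
 (t\partial_t-\kappa)(a+H)=\frac QP(a+H)^q+\mathcal E .
\]
Here $Q/P$ is evaluated at $((0,x),dt)$, and $\mathcal E$ is a polynomial in $((t\partial_t)^j\partial_x^\alpha h)_{I_m}$ whose coefficients are $O(|t|^{\kappa/2})$ in each sector. By \eqref{eq:a}, this is
\begin{equation}
\label{eq:h}
 (t\partial_t+1)[t\partial_t+\sigma;m-1]h=\frac QP\bigl\{(a+H)^q-a^q-qa^{q-1}H\bigr\}+\mathcal E .
\end{equation}
Theorem~\ref{thm:TY} provides a solution $h\in\Op$.

The roots of $C(\rho)=(\rho+1)[\rho+\sigma;m-1]$ are $-1$ and $j-\sigma$ for $0\le j\le m-2$, so none is positive. By \eqref{eq:h} and Cauchy's inequalities, the difference of two solutions in $\Op$ satisfies the hypotheses of Lemma~\ref{lem:unique} of Part~\ref{part:two}. Hence the solution is unique.

Unless $q=2$ and $m\ge2$, we have $\sigma\notin\N$, and $\Phi$ is a multiple of $t^\sigma$. As $(q-1)\sigma$ is an integer, $u(e^{2\pi\ii(q-1)}t,x)$ is a solution of the form \eqref{eq:form} with the same $a$ and $b_j$. By uniqueness it equals $u$. So $h$ is a bounded single-valued function of $t^{1/(q-1)}\ne0$ and $x$, and it extends holomorphically to $t^{1/(q-1)}=0$. Theorem~\ref{thm:generic} is proved.

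\section{Nonlinear wave equations and other examples}
\label{sec:wave}

Let $\square=\partial_s^2-\Delta_y$ on $\C_s\times\C_y^n$, and consider
\begin{equation}
\label{eq:wave}
 \square u=g(s,y;u,\partial_su,\nabla_yu),
\end{equation}
where $g$ is a polynomial of degree $2$ in its last three arguments, with holomorphic coefficients. Let $g_2(s,y;\cdot)$ be its quadratic part in $(\partial_su,\nabla_yu)$. The case $m=q=2$ of Theorem~\ref{thm:generic} is the following converse to the construction in \cite[\S3]{TY}.

\begin{corollary}
Let $\Omega$ have a $C^1$ boundary near $p\in\partial\Omega$, with complex conormal proportional to $(1,\xi')$ at $p$. Suppose that $\xi'\cdot\xi'\ne1$ and $g_2(p;1,\xi')\ne0$. Then every holomorphic solution of \eqref{eq:wave} in $\Omega$ either extends holomorphically to $p$, or is near $p$ a branch of
\[
 -\frac{1-\nabla\psi\cdot\nabla\psi}{g_2(\psi(y),y;1,-\nabla\psi)}\log\bigl(s-\psi(y)\bigr)+b(y)+h\bigl(s-\psi(y),y\bigr),\qquad h\in\Op,
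\]
where $\psi$ and $b$ are holomorphic and $s=\psi(y)$ passes through $p$. The pair $(\psi,b)$ determines $h$.
\end{corollary}

Many familiar equations have $Q\equiv0$. The next proposition applies to them.

\begin{proposition}
\label{prop:examples}
Assume (A1). Suppose that near $(0,dt)$ we have $P\ne0$ and the reduced equation is
\[
 v^{(r)}=c(z,\xi)\,(v^q)^{(r-e)},\qquad c\ne0,
\]
where $e\in\{1,2\}$ and $r\ge e$. Then (A2) and (A3) hold.
\end{proposition}

\begin{proof}
Remark~\ref{rem:A2} gives (A2). Comparing weights, we find $\kappa=e/(q-1)$. If $v\in\mathcal B$, all derivatives of $v$ tend to $0$ as $t\to+\infty$. So the equation integrates to $v^{(e)}=cv^q$, and for $e=2$ further to $(v')^2=2cv^{q+1}/(q+1)$. In both cases $v=0$ or $v^{-1/\kappa}$ is a nonconstant affine function.

The linearization of $v^{(e)}=cv^q$ has the exponent $-1$, and for $e=2$ also the exponent $2\kappa+2$. The remaining $r-e$ differentiations add the exponents $\kappa+e,\dots,\kappa+r-1$. All of these except $-1$ are positive.
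\end{proof}

\begin{example}[power nonlinearities]
Theorem~\ref{thm:main} holds at every noncharacteristic point, for every $q\ge2$, for the equations
\begin{align*}
 \square u&=u^q+\textstyle\sum_{j<q}c_j(s,y)u^j &&\text{(nonlinear wave)},\\
 u_s&=u_{yyy}+(u^q)_y &&\text{(generalized KdV)},\\
 u_s&=\partial_{y_1}(\Delta_yu+u^q) &&\text{(Zakharov--Kuznetsov)},\\
 u_{ss}&=u_{yyyy}+(u^q)_{yy} &&\text{(Boussinesq)},
\end{align*}
with $\sigma=-2/(q-1)$. It holds for the Burgers equation $u_s=u_{yy}+(u^q)_y$ with $\sigma=-1/(q-1)$. No integrability is involved.
\end{example}

\begin{example}[the Liouville equation]
A solution of $\square u=e^u$ satisfies $\partial_t\square u=\partial_tu\,\square u$. This equation has $m=3$ and $\sigma=0$, and its reduced equation is $v''=\frac12(v^2)'$. Hence every singularity at the vertex of a noncharacteristic wedge has the form $u=-2\log T+b(x)+h$ with $h\in\Op$, as do the solutions constructed in \cite{KL}.
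\end{example}

\begin{example}[equations for Theorem~\ref{thm:ramified}]
For each $l\in\{0,\dots,m-2\}$, the equation $P(z,\partial)u=(\partial_t^{l+1}u)^{m-l}$ with $P(0,dt)\ne0$ satisfies (A1) and (A2) with $\sigma=l$. Its leading terms are the $t^l\log t$ of \cite{TY}. The Kuramoto--Sivashinsky equation $u_s+u_{yyyy}+u_{yy}+uu_y=0$ satisfies (A1) and (A2) with $\sigma=-3$. Its exponents are $-1$, $6$ and $(13\pm\ii\sqrt{71})/2$. So all its singular solutions ramified around a noncharacteristic curve are of the form \eqref{eq:form}.
\end{example}

\part{The Cauchy problem for Fuchsian systems}
\label{part:two}

This part does not depend on Part~\ref{part:one}. In the variable $s$, the singularity lies at $\re s=+\infty$.

\section{An existence theorem}
\label{sec:existence}

Let $W=(X,Z)\in\C^{N_1}\times\C^{N_2}$, $\delta>0$ and $\epsilon>0$. We consider
\begin{equation}
\label{eq:fuchs}
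 \partial_sW=-\bigl(0,\Lambda(x,W)Z\bigr)+\epsilon e^{-\delta s}\Bigl(f(s,x,W)+\sum_{i=1}^nC_i(s,x,W)\partial_{x_i}W\Bigr)
\end{equation}
under the following conditions.
\begin{itemize}
\item[$\mathrm C_1)$] $\Lambda$, $f$ and $C_i$ are holomorphic on $\{\re s>-1\}\times D_2\times\{|W|<R_0\}$, and $|f|,|C_i|\le K$ there.
\item[$\mathrm C_2)$] $|\Lambda(x,W)-\Lambda_0|\le K(\epsilon+|W|)$, where $\Lambda_0$ is a constant matrix whose eigenvalues have positive real part.
\end{itemize}

\begin{theorem}
\label{thm:cauchy}
There are $\theta_0\in(0,\pi/8)$, $\epsilon_0>0$ and $C_0>0$, depending only on $\Lambda_0$, $\delta$, $K$, $R_0$ and the dimensions, with the following property. If $\epsilon\le\epsilon_0$, and if $W^0$ is holomorphic on $D_2$ with $|W^0|\le\epsilon$, then \eqref{eq:fuchs} has a holomorphic solution on
\[
 \Sigma\times D_{1/2},\qquad\Sigma=\{s;\ |\arg(s+1)|<\theta_0\},
\]
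such that $W(0,x)=W^0(x)$ and $|W|\le C_0\epsilon$.
\end{theorem}

\section{Two auxiliary lemmas}

The lemmas below are of a standard kind. We include their short proofs.

\begin{lemma}
\label{lem:decay}
Let $\Lambda_0$ be a matrix with no eigenvalue of zero real part, and let $\delta>0$. There are $\delta',\epsilon_1,C>0$ such that every bounded $C^1$ function $Z$ on $[0,\infty)$ with
\[
 |Z'+\Lambda_0Z|\le\epsilon_1|Z|+Ke^{-\delta s}
\]
satisfies $|Z(s)|\le C(|Z(0)|+K)e^{-\delta's}$.
\end{lemma}

\begin{proof}
Let $\pi_+$ be the spectral projection for the eigenvalues with positive real part. Put $\mathcal G(s)=e^{-s\Lambda_0}\pi_+$ for $s\ge0$ and $\mathcal G(s)=-e^{-s\Lambda_0}(1-\pi_+)$ for $s<0$. Choose $\delta'\in(0,\delta]$ with $|\mathcal G(s)|\le C_1e^{-2\delta'|s|}$. Since $Z$ is bounded,
\[
 Z(s)=\mathcal G(s)Z(0)+\int_0^\infty\mathcal G(s-s')(Z'+\Lambda_0Z)(s')\,ds'.
\]
The weight $\omega_N(s)=\min(e^{\delta's},N)$ satisfies $\omega_N(s)\le e^{\delta'|s-s'|}\omega_N(s')$. So the finite number $M_N=\sup\omega_N|Z|$ satisfies $M_N\le C_2(|Z(0)|+\epsilon_1M_N+K)$, with $C_2$ independent of $N$. Take $\epsilon_1=1/(2C_2)$ and let $N\to\infty$.
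\end{proof}

\begin{lemma}
\label{lem:unique}
Let $C(\rho)=\prod_{j=1}^m(\rho-\rho_j)$ with all $\rho_j\le0$. Let $h\in\Op$, and put $[h]=\max_{I_m}|(t\partial_t)^j\partial_x^\alpha h|$, where $I_m=\{j+|\alpha|\le m,\ j<m\}$. If $|C(t\partial_t)h|\le Kt^\delta[h]$ for some $\delta>0$, all small $t>0$ and all $x$ near $0$, then $h=0$.
\end{lemma}

\begin{proof}
Decreasing $\delta$, we may assume that $[h]\le M_1t^\delta$ on some $D_R$ with $R\le1$. Suppose that
\begin{equation}
\label{eq:induction}
 \sup_{D_\rho}\,[h]\le M_Nt^{N\delta}(R-\rho)^{-m(N-1)}\qquad(0<\rho<R).
\end{equation}
Put $h_j=(t\partial_t-\rho_1)\cdots(t\partial_t-\rho_j)h$. For $j<m$, $h_j$ tends to $0$ with $t$, so
\[
 h_j(t)=\int_0^t(t'/t)^{-\rho_{j+1}}h_{j+1}(t')\,\frac{dt'}{t'} .
\]
Starting from $h_m=C(t\partial_t)h$, each integration gains a factor $1/((N+1)\delta)$. As $(t\partial_t)^jh$ is a fixed linear combination of $h_0,\dots,h_j$, we obtain
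\[
 \sup_{D_\rho}|(t\partial_t)^jh|\le C_1N^{j-m}M_Nt^{(N+1)\delta}(R-\rho)^{-m(N-1)}\qquad(j<m).
\]
Nagumo's lemma \cite[Lemma 5.3]{TY} states that a bound $M(R-\rho)^{-b}$ on all $D_\rho$ implies the bound $e(b+1)M(R-\rho)^{-b-1}$ for first derivatives. So $\partial_x^\alpha$ costs at most $(emN)^{|\alpha|}(R-\rho)^{-|\alpha|}$. Since $j+|\alpha|\le m$, \eqref{eq:induction} holds for $N+1$ with $M_{N+1}=C_2M_N$, where $C_2$ is independent of $N$. Letting $N\to\infty$, we get $h=0$ for small $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cauchy}}

By Lyapunov's theorem there are a Hermitian product on $\C^{N_2}$ and $\nu_0>0$ with $\re\langle\Lambda_0Z,Z\rangle\ge2\nu_0|Z|^2$. Choose $\theta_0\in(0,\pi/8)$ such that
\begin{equation}
\label{eq:dissip}
 \re\langle e^{\ii\varphi}\Lambda_0Z,Z\rangle\ge\nu_0|Z|^2\qquad(|\varphi|\le2\theta_0).
\end{equation}
We use the norm $|W|=|X|+|Z|$ and the corresponding operator norms; this changes only the constants. For a power series $W=\sum W_\alpha x^\alpha$, put
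\[
 \|W\|_\rho=\sum_\alpha|W_\alpha|\rho^{|\alpha|}.
\]
This norm is submultiplicative, and
\begin{equation}
\label{eq:deriv}
 \sum_i\|\partial_{x_i}W\|_\rho=\partial_\rho\|W\|_\rho .
\end{equation}
By Cauchy's inequalities there is a constant $c\ge1$ such that $\|W^0\|_1\le c\epsilon$ and such that the following holds. If $F(x,W)$ is holomorphic and bounded by $M$ on $D_2\times\{|W|<cR\}$, and if $\rho\le1$ and $\|W\|_\rho\le R$, then $\|F(\cdot,W)\|_\rho\le cM$.

Fix $R_1>0$ with $cR_1<R_0$ and $cK(1+c)R_1\le\nu_0$. If $\epsilon\le R_1$, $\rho\le1$ and $\|W\|_\rho\le R_1$, then
\begin{equation}
\label{eq:coeff}
 \|\Lambda-\Lambda_0\|_\rho\le\nu_0,\qquad\|f\|_\rho\le cK,\qquad\|C_i\|_\rho\le cK .
\end{equation}

Let $\pi_J$ be the truncation of power series at degree $J$. It does not increase $\|\cdot\|_\rho$. Apply $\pi_J$ to the right hand side of \eqref{eq:fuchs} and to $W^0$. We obtain a holomorphic system of ordinary differential equations for a polynomial $W^J(s)$ in $x$ of degree at most $J$. We estimate its solution along a ray $s=\ell e^{\ii\varphi}$, $\ell\ge0$, in $\Sigma$.

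If $2\theta_0<|\varphi|\le\pi$, then $\ell\le1$ on the ray. Indeed, in the triangle with vertices $-1$, $0$, $s$, the angle at $-1$ is less than $\theta_0$ and the angle at $s$ is greater than $\theta_0$; the case $|\varphi|=\pi$ is clear. Therefore $\int|e^{-\delta s}|\,d\ell\le C_1$ on all these rays, with $C_1$ independent of $\varphi$. Define
\[
 \rho(\ell)=1-cK\epsilon\int_0^\ell\bigl|\exp(-\delta\ell'e^{\ii\varphi})\bigr|\,d\ell',\qquad
 M(\ell)=\|W^J(\ell e^{\ii\varphi})\|_{\rho(\ell)} .
\]
For small $\epsilon$ we have $\rho(\ell)\ge1/2$. The function $M$ is locally Lipschitz. As long as $M\le R_1$, \eqref{eq:dissip}, \eqref{eq:deriv} and \eqref{eq:coeff} give, almost everywhere,
\begin{align*}
 M'&\le\gamma M+cK\epsilon|e^{-\delta s}|\bigl(1+\partial_\rho\|W^J\|_\rho\bigr)+\rho'(\ell)\,\partial_\rho\|W^J\|_\rho\\
 &=\gamma M+cK\epsilon|e^{-\delta s}| .
\end{align*}
Here $\gamma=0$ if $|\varphi|\le2\theta_0$, because \eqref{eq:dissip} absorbs the term $(\Lambda-\Lambda_0)Z$. On the other rays, which have length at most $1$, $\gamma=|\Lambda_0|+\nu_0$. Hence
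\[
 M(\ell)\le C_0\epsilon,\qquad C_0=c\,(1+KC_1)\,e^{|\Lambda_0|+\nu_0}.
\]
If $C_0\epsilon<R_1$, the condition $M\le R_1$ is never violated, and $W^J$ continues along the whole ray.

Since $\Sigma$ is convex and contains $0$, the function $W^J$ is holomorphic on $\Sigma\times D_{1/2}$. It is bounded there by $C_0\epsilon$, uniformly in $J$. By Montel's theorem, a subsequence converges locally uniformly to a function $W$. For each $\alpha$, the coefficients of $x^\alpha$ on the two sides of \eqref{eq:fuchs} agree for $W^J$ as soon as $J\ge|\alpha|$. So they agree for $W$, and in the same way $W(0,x)=W^0(x)$. This completes the proof of Theorem~\ref{thm:cauchy}.

\end{document}
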